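\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf A variational characterization of multi-soliton profiles for the intermediate long wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $N$-soliton profiles of the intermediate long wave equation are the only global minimizers of a conserved functional among potentials in $H^s(\R)$, $s>-\frac12$, whose Lax operator has $N$ prescribed eigenvalues. A profile decomposition shows that bounded minimizing sequences approach the set of minimizers. It follows that $N$-solitons are uniformly orbitally stable in $H^s(\R)$ for every $N$, every depth, and every $s\in(-\frac12,\frac12]$.
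\end{abstract}

\section{Introduction}

The intermediate long wave (ILW) equation
\begin{equation}\label{ILW}
u_t=(\cM u-u^2)_x,\qquad \cM=D\coth(hD)-\frac1h,\qquad D=-i\partial_x,
\end{equation}
models long internal waves in a stratified fluid of finite depth $h$. Its shallow-water and deep-water limits are the Korteweg--de Vries (KdV) and Benjamin--Ono (BO) equations. Like them, it has explicit solitary waves \cite{J} and multi-soliton solutions \cite{CL,JE,Ma}.

For the two limiting equations, the stability of multi-solitons has a variational explanation. Maddocks and Sachs \cite{MS} showed that KdV $N$-solitons are local constrained minimizers of a conserved functional on $H^N$. Albert and Nguyen \cite{AN} proved that the minimum is global when $N=2$, and Laurens \cite{La} did so for all $N$. By constraining eigenvalues of the Lax operator rather than polynomial conservation laws, Killip and Vi\c san \cite{KV} obtained stability in $H^{-1}$. Badreddine, Killip and Vi\c san \cite{BKV} then proved uniform orbital stability of BO multi-solitons in $H^s$ for $-\frac12<s\le\frac12$.

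Less is known for ILW. The solitary wave is stable in $H^{1/2}$ \cite{AB} and is unique \cite{AT}. For $N\ge2$ the best result known to us is that of Lu and Tian \cite{LT}, who follow the local method of \cite{MS} and work in $H^{N/2}$, so that the regularity required grows with the number of solitons. The identification of minimizers in \cite{KV} rests on Sturm--Liouville theory and inverse scattering, and that in \cite{BKV} on identities special to the BO Lax operator. Neither is directly available for ILW, whose direct scattering theory has only recently been put on a rigorous footing \cite{KVW,PW}.

Our main result, Theorem \ref{main}, characterizes ILW $N$-solitons as the only global minimizers of a variational problem posed in $H^s$, for any $s>-\frac12$ and any $N$. Corollary \ref{stab} deduces their stability in $H^s$ for $-\frac12<s\le\frac12$, uniformly in the positions of the solitons. This range contains $L^2$ and the energy space. It extends down to the index $-\frac12$, below which the initial-value problem is ill-posed \cite{CFLOP}.

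The strategy is taken from \cite{AN}. One applies a profile decomposition to a minimizing sequence, shows that each profile is itself a minimizer, identifies the profiles by a uniqueness theorem, and reassembles them into one multi-soliton. The choice of functional and constraints follows \cite{KV}, and the properties of the functional that we need for ILW are due to Harrop-Griffiths, Killip and Vi\c san \cite{HKV}.

As is stressed in \cite{AN}, the difficulty in this strategy is the uniqueness theorem, and that is our main contribution. We obtain it from a transformation modeled on the double commutation method \cite{GT} and on binary Darboux transformations \cite{MaS}. For ILW the transformation is governed by a matrix function whose numerical range stays in a sector throughout a complex strip. This positivity lets us pass to rough potentials without any scattering theory.

Section \ref{sec:main} states the results and outlines the proof. Section \ref{sec:prof} contains the profile decomposition. Section \ref{sec:darb} introduces the transformation and uses it to study multi-solitons. Section \ref{sec:min} proves the basic inequality and the uniqueness theorem, and Section \ref{sec:proof} completes the proofs.

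\medskip\noindent{\it Notation.} Potentials are real-valued and eigenfunctions are complex-valued. The Fourier transform $\hat f$ is unitary on $L^2=L^2(\R)$, and $H^\infty=\bigcap_kH^k$. We put $d_s(q,S)=\inf_{Q\in S}\|q-Q\|_{H^s}$. A bounded subset of $H^s$ is \emph{equicontinuous} if $\int_{|\xi|>\rho}|\xi|^{2s}|\hat f|^2\to0$ uniformly on it as $\rho\to\infty$. The Hilbert--Schmidt norm is $\|\cdot\|_{\HS}$; see \cite{S} for the standard facts about trace ideals used below. A dagger denotes the conjugate transpose, and $\re W=\frac12(W+W^\dagger)$. Subsequences are not relabeled.

\section{Statement of main result}\label{sec:main}

If $u$ solves \eqref{ILW} with depth $h$, then $\mu u(\mu^2t,\mu x)$ solves it with depth $h/\mu$. We therefore take $h=\frac12$. Data in $H^\infty$ give global smooth solutions \cite{ABFS}, which conserve the $L^2$ norm and the energy
\[
E(u)=\int\Big(\tfrac12u\cM u-\tfrac13u^3\Big)dx .
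\]
The equation is globally well-posed in $L^2$ \cite{CLOP,IS}.

The Lax operator is
\[
L_q=L_0-q,\qquad L_0=a(D),\qquad a(\xi)=\xi+e^{-\xi}-1 ;
\]
see \cite{HKV} for its history. On the real line $a\ge0$ and $a(\xi)+1\simeq1+|\xi|+e^{-\xi}$. For $\kappa>0$ let $R_0=(L_0+\kappa)^{-1}$ and $A_\kappa(q)=R_0^{1/2}qR_0^{1/2}$.

\begin{prop}[{\cite[Lemma 2.4, Proposition 4.1, Theorem 1.1]{HKV}}]\label{known}\
\begin{enumerate}
\item We have $\|A_\kappa(q)\|_{\HS}^2=\int F_\kappa|\hat q|^2\,d\xi$, where
\[
F_\kappa(\xi)=\frac1{2\pi}\int\frac{d\eta}{(a(\eta)+\kappa)(a(\eta+\xi)+\kappa)}\simeq\frac{\log(2+|\xi|/\kappa)}{\kappa+|\xi|}.
\]
The implicit constants are uniform for $\kappa\ge1$.
\item If $u$ is a smooth solution and $\kappa$ is large enough, then $\sum_{\ell\ge2}\ell^{-1}\tr A_\kappa(u(t))^\ell$ does not depend on $t$.
\item Let $-\frac12<s\le0$. If a subset of $H^\infty$ is bounded and equicontinuous in $H^s$, then so is the union of the orbits starting from it.
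\end{enumerate}
\end{prop}

Let $X$ be the Hilbert space of real distributions with $\|q\|_X=\|A_\kappa(q)\|_{\HS}<\infty$. Different values of $\kappa$ give equivalent norms. For $s>-\frac12$ we have $H^s\subset X\subset H^{-1/2}$, and $\|A_\kappa(q)\|_{\HS}\to0$ as $\kappa\to\infty$, uniformly on bounded subsets of $H^s$.

For $q\in X$ the form sum $L_q$ is self-adjoint, with essential spectrum $[0,\infty)$. The number $-\kappa$ is an eigenvalue of $L_q$ exactly when $1$ is an eigenvalue of $A_\kappa(q)$. Also, $L_q+\kappa>0$ exactly when $A_\kappa(q)<1$, and then
\begin{equation}\label{res}
(L_q+\kappa)^{-1}=R_0^{1/2}(1-A_\kappa(q))^{-1}R_0^{1/2}.
\end{equation}

The functional to be minimized is
\[
\alpha_\kappa(q)=\tr\Phi(A_\kappa(q))\in[0,\infty],\qquad
\Phi(t)=\begin{cases}-\log(1-t)-t,&t<1,\\ +\infty,&t\ge1.\end{cases}
\]
It is finite exactly when $L_q+\kappa>0$, and then it equals $-\log\det_2(1-A_\kappa(q))$. It vanishes only at $q=0$. The determinant is analytic in $\kappa>0$, and its zeros correspond to the negative eigenvalues. So part 2 of Proposition \ref{known} shows that \emph{smooth solutions conserve the negative spectrum of $L_u$, and conserve $\alpha_\kappa$ for every $\kappa>0$}.

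We now describe the multi-solitons. If $\im\zeta=\beta\ne0$, then $a(\zeta)$ is real precisely when $e^{-\re\zeta}=\beta/\sin\beta$, and in that case
\[
a(\zeta)=\log\frac{\sin\beta}{\beta}+\beta\cot\beta-1 .
\]
This expression decreases from $0$ to $-\infty$ on $(0,\pi)$. Hence for $\lambda<0$ the equation $a(\xi)=\lambda$ has exactly two roots with $|\im\xi|\le2\pi$. They are simple, and we denote them by $\zeta$ and $\bar\zeta$, where $\beta=\im\zeta\in(0,\pi)$. Every horizontal strip contains only finitely many roots. We put $c=2-2\beta\cot\beta$, so that $e^{-\zeta}=1-\frac c2-i\beta$.

Let $\Lambda=\{\lambda_1,\dots,\lambda_N\}$ be a set of distinct negative numbers, with associated $\zeta_j,\beta_j,c_j$. For $(x_1,\dots,x_N)\in\R^N$ define
\begin{equation}\label{tau}
\tau(z)=\sum_{I\subset\{1,\dots,N\}}\omega_I\prod_{j\in I}e^{2\beta_j(z-x_j)},\qquad
Q(x)=2\im\frac{\tau'(x+\frac i2)}{\tau(x+\frac i2)},
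\end{equation}
where $\omega_I$ is the product of the numbers
\[
\omega_{jk}=\frac{(c_j-c_k)^2+4(\beta_j-\beta_k)^2}{(c_j-c_k)^2+4(\beta_j+\beta_k)^2}
\]
over pairs $j<k$ in $I$. We call $Q$ an \emph{$N$-soliton profile}, and write $S(\Lambda)$ for the set of all of them as the $x_j$ vary. Replacing $x_j$ by $x_j+c_jt$ gives the $N$-soliton solutions of \cite{CL,Ma}. For $N=1$ the profiles are the translates of
\[
Q_\lambda(x)=\frac{2\beta\sin\beta}{\cosh2\beta x+\cos\beta},\qquad\|Q_\lambda\|_{L^2}^2=2\beta c .
\]
Finally, set
\[
J_\kappa(\Lambda)=\sum_{\lambda\in\Lambda}\alpha_\kappa(Q_\lambda).
\]

\begin{defn}
A \emph{minimizing sequence} for $J_\kappa(\Lambda)$ in $H^s$ is a bounded sequence $\{q_n\}$ in $H^s$ such that $\alpha_\kappa(q_n)\to J_\kappa(\Lambda)$ and, for each $j$, the operators $L_{q_n}$ have eigenvalues $\lambda_{j,n}\to\lambda_j$.
\end{defn}

\begin{thm}\label{main}
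Let $-\frac12<s\le0$, let $\Lambda$ be a finite nonempty set of negative numbers, and let $\kappa>\max_j|\lambda_j|$.
\begin{enumerate}
\item For every $Q\in S(\Lambda)$, the set of negative eigenvalues of $L_Q$ is $\Lambda$, and $\alpha_\kappa(Q)=J_\kappa(\Lambda)<\infty$.
\item If $q\in H^s$ and every element of $\Lambda$ is an eigenvalue of $L_q$, then $\alpha_\kappa(q)\ge J_\kappa(\Lambda)$. Equality holds only if $q\in S(\Lambda)$.
\item Every minimizing sequence for $J_\kappa(\Lambda)$ in $H^s$ satisfies $d_r(q_n,S(\Lambda))\to0$ for all $r<s$. The same holds for any $r$ such that the sequence is bounded and equicontinuous in $H^r$.
\end{enumerate}
\end{thm}

Letting $\kappa\to\infty$ gives an explicit form of the characterization.

\begin{cor}\label{mass}
If $q\in L^2$ and every element of $\Lambda$ is an eigenvalue of $L_q$, then $\|q\|_{L^2}^2\ge2\sum_j\beta_jc_j$, with equality if and only if $q\in S(\Lambda)$.
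\end{cor}

The principal consequence of the theorem is the following stability result.

\begin{cor}\label{stab}
Let $-\frac12<s\le\frac12$ and let $\Lambda$ be a finite nonempty set of negative numbers. For each $\epsilon>0$ there is a $\delta>0$ with the following property. If $u_0\in L^2\cap H^s$ and $d_s(u_0,S(\Lambda))<\delta$, then the solution of \eqref{ILW} with data $u_0$ satisfies
\[
\sup_{t\in\R}d_s(u(t),S(\Lambda))\le\epsilon .
\]
\end{cor}

{\it Remark.} When $s<0$, the hypothesis $u_0\in L^2$ serves only to provide a solution. Since $\delta$ does not depend on $\|u_0\|_{L^2}$, the conclusion passes to any continuous extension of the flow to $H^s$.

\medskip

Here is an outline of the proof. From eigenfunctions of $L_q$ we build a matrix function $K$ on a strip and, for each positive diagonal matrix $C$, a new potential $q+V[C+K]$. This potential has the same value of $\alpha_\kappa$ as $q$. As $C\to0$ it splits into two profiles: an $N$-soliton $Q$ which moves off to $-\infty$, and a remainder $\tilde q=q+V[K]$. Since $\alpha_\kappa$ is superadditive over profiles,
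\[
\alpha_\kappa(q)\ge\alpha_\kappa(\tilde q)+\alpha_\kappa(Q).
\]
A minimizer therefore has $\tilde q=0$. This turns its eigenvalue problem into one with constant coefficients, which can be solved explicitly.

In a minimizing sequence, each eigenvalue attaches itself to some profile. Superadditivity then forces every profile to be a minimizer and the remainder to vanish. A sum of widely separated multi-solitons is close to a single one, and this gives part 3.

We do not treat stability in $H^s$ for $s>\frac12$, asymptotic stability, or the version of the problem with polynomial constraints.

\section{Profile decomposition}\label{sec:prof}

Until the end of the proof of Theorem \ref{main}, we fix $-\frac12<\sigma<s\le0$. We drop the subscript $\kappa$ when it is fixed. Sequences $\{y_n^1\},\dots,\{y_n^m\}$ in $\R$ are called \emph{separated} if $|y^i_n-y^k_n|\to\infty$ for $i\ne k$.

Since $\Phi(t)\gtrsim\min(t^2,|t|)$, the sublevel sets of $\alpha$ are bounded in $X$. Since $|\Phi'(t)|\le|t|/\epsilon$ for $t\le1-\epsilon$, where $0<\epsilon\le1$, we have
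\begin{equation}\label{lip}
|\tr\Phi(A)-\tr\Phi(B)|\le\epsilon^{-1}(\|A\|_{\HS}+\|B\|_{\HS})\|A-B\|_{\HS}
\end{equation}
for self-adjoint $A,B\le1-\epsilon$. In particular $\alpha$ is continuous on the open subset of $X$ where it is finite.

\begin{lem}\label{super}
Let $\{q_n\}$ be bounded in $X$, let $\{y^i_n\}$ be separated, and suppose $q_n(\cdot+y^i_n)\rightharpoonup g_i$ for $i=1,\dots,m$. Put $r_n=q_n-\sum_ig_i(\cdot-y^i_n)$.
\begin{enumerate}
\item We have $\sum_i\alpha(g_i)\le\liminf\alpha(q_n)$.
\item If $\sum_i\alpha(g_i)<\infty$, then $\alpha(q_n)\to\sum_i\alpha(g_i)$ if and only if $\|r_n\|_X\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Psi:\R\to[0,\infty]$ be convex and lower semicontinuous, with $\Psi(0)=0$. For each $i$, choose finitely many orthonormal eigenvectors of $A(g_i)$, with eigenvalues $\mu_{il}$, and translate them by $y^i_n$. The translates are asymptotically orthonormal, so the Gram--Schmidt process changes them by $o(1)$ and produces orthonormal vectors $e_{il,n}$.

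The map $A$ is an isometry from $X$ into the Hilbert--Schmidt class and is covariant under translations. Hence $\langle e_{il,n},A(q_n)e_{il,n}\rangle\to\mu_{il}$. By Jensen's inequality,
\[
\tr\Psi(A(q_n))\ge\sum_{i,l}\Psi\big(\langle e_{il,n},A(q_n)e_{il,n}\rangle\big).
\]
Letting $n\to\infty$ and then using more and more eigenvectors, we get
\begin{equation}\label{Psi}
\sum_i\tr\Psi(A(g_i))\le\liminf\tr\Psi(A(q_n)).
\end{equation}
The choice $\Psi=\Phi$ gives part 1.

Suppose $\alpha(q_n)\to\sum_i\alpha(g_i)<\infty$. Choose $b>0$ with $A(q_n)\ge-b$ for all $n$. Apply \eqref{Psi} with $\Psi(t)=\Phi(t)-\frac12(1+b)^{-2}t^2$ for $t\ge-b$, and $\Psi=\infty$ elsewhere. The result is $\limsup\|q_n\|_X^2\le\sum_i\|g_i\|_X^2$. On the other hand, weak convergence gives
\[
\|r_n\|_X^2=\|q_n\|_X^2-\sum_i\|g_i\|_X^2+o(1),
\]
so $r_n\to0$.

Conversely, suppose $r_n\to0$. Retain enough eigenvalues that each $A(g_i)$ is within $\eta$ of its truncation in Hilbert--Schmidt norm. Then $A(q_n)$ is within $m\eta+o(1)$ of $\sum\mu_{il}\langle e_{il,n},\cdot\rangle e_{il,n}$. Apply \eqref{lip}, and let $n\to\infty$ and then $\eta\to0$.
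\end{proof}

For $r>-\frac12$ let $\cD^r=\{f:(L_0+1)f\in H^r\}$. Equivalently, $f\in H^{1+r}$ and $e^{-D}f\in H^r$. Suppose $q$ lies in a bounded subset of $H^s$, and let $\psi$ be a normalized eigenfunction of $L_q$ with negative eigenvalue $\lambda$. Choosing $\kappa$ with $\|A_\kappa(q)\|\le\frac12$, we see that $\lambda$ is bounded and that $\psi$ is bounded in the form domain, hence in $H^{1/2}$. Multiplication is continuous from $H^s\times H^{1/2}$ to $H^\sigma$, and $L_0\psi=(\lambda+q)\psi$. So $\psi$ is bounded in $\cD^\sigma$.

\begin{lem}\label{pert}
Let $\{p_n\}$ be bounded in $H^s$, let $q_n-p_n\to0$ in $H^s$, and let $\lambda<0$ be an eigenvalue of every $L_{p_n}$. Then, for large $n$, the $L_{q_n}$ have eigenvalues $\lambda_n\to\lambda$. If $p_n=p$ for all $n$, then a subsequence of the corresponding normalized eigenfunctions converges in $L^2$ to an eigenfunction of $L_p$.
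\end{lem}

\begin{proof}
For large $\kappa$, formula \eqref{res} shows that $(L_{q_n}+\kappa)^{-1}-(L_{p_n}+\kappa)^{-1}\to0$ in norm. Both claims follow, because the negative spectrum consists of isolated eigenvalues of finite multiplicity.
\end{proof}

The next lemma extracts the profiles that carry the eigenvalues.

\begin{lem}\label{decomp}
Let $\{q_n\}$ be bounded in $H^s$, and suppose $L_{q_n}$ has eigenvalues $\lambda_{j,n}\to\lambda_j$ for each $\lambda_j\in\Lambda$. After passing to a subsequence, there are a partition $\Lambda=\Lambda_1\cup\dots\cup\Lambda_m$, separated sequences $\{y_n^i\}$, and $g_i\in H^s$, such that $q_n(\cdot+y^i_n)\rightharpoonup g_i$ and every element of $\Lambda_i$ is an eigenvalue of $L_{g_i}$.
\end{lem}

\begin{proof}
Fix $j$, and let $\psi_n$ be normalized eigenfunctions for $\lambda_{j,n}$. They do not vanish in the limit: since $L_0\ge0$ and $0\le-s<\frac12$,
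\[
|\lambda_{j,n}|\le\int q_n|\psi_n|^2\le\|q_n\|_{H^s}\big\||\psi_n|^2\big\|_{H^{-s}}\lesssim\|\psi_n\|_{L^\infty}\|\psi_n\|_{H^{-s}}\lesssim\|\psi_n\|_{L^\infty}.
\]
Choose $x^j_n$ with $|\psi_n(x^j_n)|\gtrsim1$. Along a subsequence, $q_n(\cdot+x^j_n)\rightharpoonup g$ in $H^s$ and $\psi_n(\cdot+x_n^j)\rightharpoonup\psi$ in $\cD^\sigma$. The second sequence also converges locally uniformly and in $H^{1/2}_{\rm loc}$. Hence $\psi\ne0$, and we may pass to the limit in the eigenvalue equation to get $L_g\psi=\lambda_j\psi$.

Passing to a further subsequence, we may assume that each difference $x^j_n-x^k_n$ either converges or tends to $\pm\infty$. Put $\lambda_j$ and $\lambda_k$ in the same class when it converges, and choose one sequence $y^i_n$ from each class. The weak limits within a class are translates of one another, so they have the same eigenvalues.
\end{proof}

\section{A Darboux transformation and the multi-solitons}\label{sec:darb}

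Write $z=x+iy$. A function $f\in\cD^\sigma$ extends holomorphically to $0<y<1$, where $|f(z)|\lesssim(1-y)^{-1}\|f\|_{\cD^\sigma}$. As $y\to0$, the function $f(\cdot+iy)$ tends to $f$ in $H^{1+\sigma}$. As $y\to1$, it tends in $H^\sigma$ to $f^\sharp:=e^{-D}f$. Thus
\[
L_qf=-if'+f^\sharp-(1+q)f .
\]
Conversely, by the Paley--Wiener theorem, a holomorphic function on this strip belongs to $\cD^0$ if it is bounded in $L^2$ on horizontal lines and its lower boundary value is in $H^1$.

For a function on the strip $\Sigma=\{|y|<\frac12\}$, the subscripts $\pm$ denote boundary values on $y=\pm\frac12$. For $z\in\Sigma$ define
\[
\cK u(z)=\int k(z-t)u(t)\,dt,\qquad k(z)=\frac1{1+e^{-2\pi z}} .
\]
Let $\chi(z)=\pi^{-1/2}\int_{-\infty}^ze^{-t^2}dt$. Convolution with $(k-\chi)(\cdot+iy)$ is the Fourier multiplier
\[
\frac{e^{-y\xi}}{i\xi}\Big(\frac{\xi/2}{\sinh(\xi/2)}-e^{-\xi^2/4}\Big),
\]
which is bounded uniformly for $|y|\le\frac12$. It follows that for $u\in L^1\cap H^r$, $r\ge0$, the boundary values of $\cK u$ are attained in $H^r_{\rm loc}$ and satisfy
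\begin{equation}\label{jump}
(\cK u)_+-(\cK u)_-=iu .
\end{equation}
They are bounded in $L^2+L^\infty$ by $C\|u\|_{L^1\cap L^2}$. If $r>\frac12$, then $\cK u$ is continuous on $\overline\Sigma$, and it tends to $0$ as $x\to-\infty$ and to $\int u$ as $x\to+\infty$, uniformly in $y$.

\begin{lem}\label{wron}
For $f,\phi\in\cD^\sigma$, $q\in H^s$ and $z\in\Sigma$,
\[
\cK\big(\bar\phi\,L_qf-f\,\overline{L_q\phi}\big)(z)=-i\,\cK(f\bar\phi)'(z)+iP(z),\qquad
P(z)=f(z+\tfrac i2)\,\overline{\phi(\bar z+\tfrac i2)} .
\]
\end{lem}

\begin{proof}
The terms containing $q$ cancel, and both sides are continuous in $f,\phi\in\cD^\sigma$. So we may assume $\hat f,\hat\phi\in C_c^\infty$. The argument of $\cK$ on the left is $-i(f\bar\phi)'+P_+-P_-$. The function $w\mapsto k(z-w+\frac i2)=k(z-w-\frac i2)$ has just one pole in $\Sigma$, at $w=z$, with residue $-\frac1{2\pi}$. Hence $\cK(P_+-P_-)=iP$ by the residue theorem.
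\end{proof}

We also write $\Lambda$ for the matrix $\mathrm{diag}(\lambda_j)$. We consider column vectors $\psi=(\psi_1,\dots,\psi_N)^T$ solving
\begin{equation}\label{eig}
-i\psi'+\psi^\sharp=(1+q+\Lambda)\psi
\end{equation}
in two situations:
\begin{itemize}
\item[(E)] $q\in H^s$, and $\psi_j$ is an eigenfunction of $L_q$ with eigenvalue $\lambda_j$;
\item[(F)] $q=0$, and $\psi_j(z)=b_je^{i\bar\zeta_jz}$ with $b_j\ne0$.
\end{itemize}
In both cases put $K=\cK(\psi\psi^\dagger)$ and $W=C+K$, where $C\ge0$ is a constant diagonal matrix. In case (F) the integral converges because $0<\beta_j<\pi$, and
\begin{equation}\label{K0}
K_{jk}(z)=b_j\bar b_k\,\Gamma_{kj}\,e^{i(\bar\zeta_j-\zeta_k)z},\qquad
\Gamma_{jk}=\frac{i}{2\sinh\frac12(\zeta_j-\bar\zeta_k)} .
\end{equation}
We have
\begin{equation}\label{ode}
W'=i[\Lambda,W]+\psi(z+\tfrac i2)\psi(\bar z+\tfrac i2)^\dagger,\qquad W_+-W_-=i\psi\psi^\dagger,\qquad W_-=W_+^\dagger .
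\end{equation}
In case (E) this follows from Lemma \ref{wron} and \eqref{jump}. In case (F) it follows from \eqref{K0} and $a(\zeta_j)=\lambda_j$.

For real $t$ and $z\in\Sigma$, the argument of $k(z-t)$ lies between $0$ and $2\pi y$, and $|k(z-t)|\ge k(x-t)\ge k(x)k(-t)$. The components of $\psi$ are linearly independent, so
\begin{equation}\label{sector}
\re\big(e^{-i\pi y}W(z)\big)\ge\cos(\pi y)\,W(x)\ge\cos(\pi y)\,k(x)K(0)>0 .
\end{equation}
In particular $W$ is invertible in $\Sigma$. For $0\le y<\frac12$ its numerical range, and hence its spectrum, lies in the sector $0\le\arg\le2\pi y$. So the branch of $\arg\det W$ that vanishes on $\R$ is harmonic in $0<y<\frac12$, with values in $[0,N\pi]$. Let $\vartheta\in L^\infty$ be its boundary value on $y=\frac12$, and define the distribution
\[
V[W]=2\vartheta' .
\]

We record two properties. First, $V[W]$ does not change if $W$ is replaced by $TWT^\dagger$ with $T$ constant and invertible. Second,
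\begin{equation}\label{Vcont}
W_n\to W\text{ locally uniformly in }\Sigma\quad\Longrightarrow\quad V[W_n]\to V[W]\text{ in distributions}.
\end{equation}
Indeed, $\arg\det W_n$ is the Poisson integral of $\vartheta_n$. So every weak-$*$ limit point of the bounded sequence $\{\vartheta_n\}$ has Poisson integral $\arg\det W$, and therefore equals $\vartheta$.

\begin{lem}\label{darb}\
\begin{enumerate}
\item In case (F), and in case (E) with $q\in C_c^\infty$, the matrices $W_\pm(x)$ are invertible for all $x$.
\item Whenever the $W_\pm(x)$ are invertible for all $x$, the function $\phi(z)=W(z-\frac i2)^{-1}\psi(z)$ satisfies
\begin{equation}\label{new}
-i\phi'+\phi^\sharp=(1+q+V[W]+\Lambda)\phi,\qquad W_-^{-1}-W_+^{-1}=i\phi\phi^\dagger ,
\end{equation}
where $\phi^\sharp$ is the boundary value of $\phi$ on $y=1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $q\in C_c^\infty$ in case (E), iterating the eigenvalue equation shows that $\psi_j\in\cD^r$ for all $r$. So in both cases of part 1, $W$ is smooth on $\overline\Sigma$.

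Suppose $W_+(x_0)v=0$ with $v\ne0$. Taking the imaginary part of $v^\dagger W_+v$ gives $\psi(x_0)^\dagger v=0$. Hence $W_-(x_0)v=0$, that is, $v^\dagger W_+(x_0)=0$. By \eqref{ode}, both $v^\dagger Wv$ and its derivative vanish at $x_0+\frac i2$. But \eqref{sector} gives $|v^\dagger W(x_0+iy)v|\gtrsim\frac12-y$. This contradiction proves part 1.

For part 2, note that $\psi$, $W_\pm$ and $W_\pm^{-1}$ belong to the algebra $H^{1+\sigma}_{\rm loc}$, which acts continuously on $H^\sigma_{\rm loc}$. This justifies the products and the Leibniz rule below, and shows that $\phi^\sharp=W_+^{-1}\psi^\sharp$. By \eqref{ode},
\[
W_+'=i[\Lambda,W_+]+\psi^\sharp\psi^\dagger,\qquad W_-'=i[\Lambda,W_-]+\psi(\psi^\sharp)^\dagger .
\]
Put $m=\tr(W_+^{-1}W_+')=\phi^\dagger\psi^\sharp$, so that $V[W]=2\im m$. The second identity in \eqref{new} follows from $W_+-W_-=i\psi\psi^\dagger$, and it gives $W_-^{-1}\psi^\sharp=\phi^\sharp+im\phi$. Using \eqref{eig}, we find
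\begin{align*}
-i\phi'&=iW_-^{-1}W_-'\phi+W_-^{-1}\big((1+q+\Lambda)\psi-\psi^\sharp\big)\\
&=(1+q+\Lambda)\phi+i\bar m\phi-W_-^{-1}\psi^\sharp\\
&=(1+q+\Lambda+2\im m)\phi-\phi^\sharp .\qedhere
\end{align*}
\end{proof}

The multi-solitons are the transforms of the zero potential. To see this, put $p_j=e^{\zeta_j}$. Then $\Gamma_{jk}=ie^{(\zeta_j+\bar\zeta_k)/2}/(p_j-\bar p_k)$ and $\Gamma_{jj}>0$. Also $|p_j-p_k|^2/|p_j-\bar p_k|^2=\omega_{jk}$, because $1/p_j=1-\frac12c_j-i\beta_j$. By Cauchy's determinant formula, the principal minors of $\Gamma$ are
\begin{equation}\label{cauchy}
\det(\Gamma_{jk})_{j,k\in I}=\omega_I\prod_{j\in I}\Gamma_{jj}.
\end{equation}
So in case (F) we have $\det(1+K)=\tau$, with $e^{-2\beta_jx_j}=|b_j|^2\Gamma_{jj}$. In particular $\tau$ has no zeros in $\overline\Sigma$, and $Q=V[1+K]$.

\begin{lem}\label{sol}\
\begin{enumerate}
\item For each $l\ge0$ there is a constant $C_l$, independent of the $x_j$, such that $|Q^{(l)}(x)|\le C_l\sum_je^{-2\beta_j|x-x_j|}$. Thus $S(\Lambda)$ is bounded in every $H^l$.
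\item The components of $\phi=(1+K_-)^{-1}\psi$ are eigenfunctions of $L_Q$, with eigenvalues $\lambda_1,\dots,\lambda_N$.
\item Let $\Lambda=\Lambda_1\cup\dots\cup\Lambda_m$ be a partition, let $g_i\in S(\Lambda_i)$, and let $\{y^i_n\}$ be separated. Then, along a subsequence, there are $Q_n\in S(\Lambda)$ with $\|Q_n-\sum_ig_i(\cdot-y^i_n)\|_{L^2}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $X_j=e^{2\beta_j(x-x_j)}$, $u_j=X_j/(1+X_j)$ and $\beta_I=\sum_{j\in I}\beta_j$. Then $\tau(x+iy)=T(u,y)\prod_j(1+X_j)$, where
\[
T(u,y)=\sum_I\omega_Ie^{2iy\beta_I}\prod_{j\in I}u_j\prod_{j\notin I}(1-u_j).
\]
Setting $u_k=0$ deletes the index $k$ from $\tau$. Setting $u_k=1$ deletes it, replaces each remaining $X_j$ by $\omega_{jk}X_j$, and contributes a factor $e^{2iy\beta_k}$. So on each open face of the cube $[0,1]^N$, the function $T$ is a nonzero multiple of a $\tau$-function for a subset of $\Lambda$. Hence $T$ has no zeros on $[0,1]^N\times[-\frac12,\frac12]$, and
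\begin{equation}\label{taulow}
|\tau(x+iy)|\gtrsim\prod_j(1+X_j),\qquad|y|\le\tfrac12 .
\end{equation}

Now $Q(x)=G(u)$, where $G=2\im(-i\,\partial_yT/T)|_{y=1/2}$ is smooth on the closed cube and vanishes at its vertices. So $|G|\lesssim\sum_ju_j(1-u_j)$. Since $\partial_x=\sum_j2\beta_ju_j(1-u_j)\partial_{u_j}$, part 1 follows.

For part 2, apply Cramer's rule together with \eqref{K0}. It shows that $\phi_j(z)$ is $\psi_j(z)/\tau(z-\frac i2)$ times a polynomial in the variables $e^{2\beta_kz}$, $k\ne j$, of degree at most one in each. By \eqref{taulow}, $|\phi_j(z)|\lesssim e^{-\beta_j|x-x_j|}$ for $0\le y\le1$. Also $\phi_j/\psi_j\to1$ as $x\to-\infty$. Together with \eqref{new}, this shows that $\phi_j$ is a nonzero element of $\cD^0$ and that $L_Q\phi_j=\lambda_j\phi_j$.

For part 3, we may assume $y^1_n<\dots<y^m_n$. For $\lambda_j\in\Lambda_i$, let $x^0_j$ be the corresponding parameter of $g_i$. Define $Q_n$ by the parameters
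\[
x_j=y^i_n+x^0_j+\frac1{2\beta_j}\sum_{k:\ \lambda_k\in\Lambda_1\cup\dots\cup\Lambda_{i-1}}\log\omega_{jk}.
\]
By the description of the faces given above, $Q_n(\cdot+y^i_n)\to g_i$ pointwise for each $i$. The bound in part 1 upgrades this to the stated convergence in $L^2$.
\end{proof}

\section{Minimizers with prescribed eigenvalues}\label{sec:min}

We begin with three lemmas on smooth potentials.

\begin{lem}\label{asym}
In case (E) with $q\in C_c^\infty$, we have $|\psi_j(x)|\lesssim e^{-\beta_j|x|}$, and there are constants $d_j\ne0$ such that
\[
\psi_j(z)=d_je^{i\bar\zeta_jz}+O(e^{2\pi x}),\qquad x\le0,\quad0\le y\le1 .
\]
\end{lem}

\begin{proof}
We have $\hat\psi_j=\widehat{q\psi_j}/(a-\lambda_j)$, and the numerator is entire and decreases rapidly in horizontal strips. Moving the contour in the inversion formula to $\im\xi=\pm2\pi$ gives both estimates, for some constant $d_j$.

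Suppose $d_j=0$. By \eqref{ode}, $K_{jj}'(x)=|\psi_j(x+\frac i2)|^2=O(e^{4\pi x})$. Since $K_{jj}(-\infty)=0$, it follows that $K_{jj}(x)=O(e^{4\pi x})$ as $x\to-\infty$. But $K_{jj}(x)\gtrsim e^{2\pi x}$ there, by \eqref{sector}.
\end{proof}

\begin{lem}\label{comm}
Let $q\in H^\infty$ with $\alpha_\kappa(q)<\infty$. Let $\phi\in\bigcap_r\cD^r$ be an eigenfunction of $L_q$ that decays exponentially on $\R$. Then the derivative of $\alpha_\kappa$ at $q$ in the direction $p=(|\phi|^2)'$ is zero.
\end{lem}

\begin{proof}
Write $L=L_q$ and $R=(L+\kappa)^{-1}$, and let $\lambda$ be the eigenvalue. Define $Bf=\phi\,\Omega_-$, where $\Omega=\cK(f\bar\phi)$. Then $\langle x\rangle B\langle x\rangle$ is bounded on $L^2$. Since $\langle x\rangle^{-1}R$ is Hilbert--Schmidt, $RBR$ is trace class.

If $f\in\cD^0$, then $Bf$ extends to the strip as $\phi(z)\Omega(z-\frac i2)$, and so belongs to $\cD^0$. By \eqref{jump} and Lemma \ref{wron} respectively,
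\[
(L-\lambda)Bf=-i\phi\,\Omega_-'+i\phi^\sharp\bar\phi f,\qquad
B(L-\lambda)f=-i\phi\,\Omega_-'+i\phi\,\overline{\phi^\sharp}f .
\]
The eigenvalue equation gives $\phi^\sharp\bar\phi-\phi\,\overline{\phi^\sharp}=ip$. Therefore $BL-LB=p$. It follows that $R^2pR^2=R(RBR)-(RBR)R$, which has trace zero.

Factor $p=p_1p_2$ with $p_1,p_2\in L^2\cap L^\infty$. By \eqref{res} and cyclicity of the trace, the derivative in question is
\[
\gamma(\kappa)=\tr\big(\Phi'(A_\kappa(q))A_\kappa(p)\big)=\tr\big(p_2(R-R_0)p_1\big)=\tr\big(p_2R\,q\,R_0p_1\big).
\]
The operators $p_2R$ and $R_0p_1$ tend to zero in Hilbert--Schmidt norm as $\kappa\to\infty$, so $\gamma(\kappa)\to0$. Moreover
\[
\gamma'''(\kappa)=-6\tr(R^2pR^2)+6\tr(R_0^2pR_0^2)=0,
\]
because the last trace is a multiple of $\int p=0$. So $\gamma$ is a polynomial on the half-line where $L+\kappa>0$, and it tends to zero at infinity. Hence $\gamma=0$.
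\end{proof}

\begin{lem}\label{iso}
In case (E) with $q\in C_c^\infty$ and $\alpha_\kappa(q)<\infty$, we have $\alpha_\kappa(q+V[C+K])=\alpha_\kappa(q)$ for every positive diagonal matrix $C$.
\end{lem}

\begin{proof}
Replacing $\psi$ by $C^{-1/2}\psi$, we may assume $C=1$. For $0\le t\le1$ put
\[
W_t=1+tK,\qquad q_t=q+V[W_t],\qquad\phi_t(z)=W_t(z-\tfrac i2)^{-1}\psi(z).
\]
By \eqref{sector} and Lemma \ref{darb}, $W_t$ is invertible on $\overline\Sigma$. It has positive definite limits as $x\to\pm\infty$. So $W_t^{-1}$ and all its derivatives are bounded on $\overline\Sigma$, uniformly in $t$. Hence $q_t\in H^\infty$, and $t\mapsto q_t$ is $C^1$ with values in $L^2$. By \eqref{new}, each nonzero component of $\phi_t$ is an eigenfunction of $L_{q_t}$ of the kind considered in Lemma \ref{comm}.

The second identity in \eqref{new}, applied to $\sqrt t\,\psi$, gives $2\im\tr W_{t,+}^{-1}=-t|\phi_t|^2$. Since $\partial_t\log\det W_t=(N-\tr W_t^{-1})/t$, we obtain
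\[
\partial_tq_t=\sum_j\big(|\phi_{t,j}|^2\big)' .
\]
By Lemma \ref{comm}, $\alpha_\kappa(q_t)$ is locally constant on the relatively open set of $t$ where it is finite. The component of this set containing $0$ is also closed, because $\alpha_\kappa$ is lower semicontinuous by Lemma \ref{super}. So that component is all of $[0,1]$.
\end{proof}

We can now prove the basic inequality.

\begin{prop}\label{ineq}
Let $q\in H^s$, and suppose every element of $\Lambda$ is an eigenvalue of $L_q$. There are normalized eigenfunctions $\psi_j$ such that $\tilde q=q+V[K]$ belongs to $X$ and
\begin{equation}\label{key}
\alpha_\kappa(q)\ge\alpha_\kappa(\tilde q)+\alpha_\kappa(Q)\qquad\text{for all $\kappa>0$ and all $Q\in S(\Lambda)$.}
\end{equation}
If $q\in C_c^\infty$, any normalized eigenfunctions may be used.
\end{prop}

\begin{proof}
We need only consider $\kappa$ with $\alpha_\kappa(q)<\infty$; this includes all large $\kappa$. Write $Q=V[1+K^0]$, where $K^0$ comes from $\psi^0_j=b_je^{i\bar\zeta_jz}$ as in case (F).

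Suppose first that $q\in C_c^\infty$. For $n\in\mathbb N$ let
\[
T_n=\mathrm{diag}\big(d_je^{-i\bar\zeta_jn}/b_j\big),\qquad q_n=q+V[T_nT_n^\dagger+K].
\]
By Lemma \ref{iso}, $\alpha_\kappa(q_n)=\alpha_\kappa(q)$, so $\{q_n\}$ is bounded in $X$. Since $T_n\to0$, property \eqref{Vcont} gives $q_n\rightharpoonup\tilde q$.

By Lemma \ref{asym}, $T_n^{-1}\psi(x-n)\to\psi^0(x)$, and the $j$th component is bounded by a constant times $e^{\beta_jx}$. Dominated convergence gives
\[
T_n^{-1}\big(T_nT_n^\dagger+K(z-n)\big)(T_n^\dagger)^{-1}\to1+K^0(z)
\]
locally uniformly in $\Sigma$. Hence $q_n(\cdot-n)\rightharpoonup Q$. Part 1 of Lemma \ref{super} now yields \eqref{key}.

For general $q$, take $q_n\in C_c^\infty$ with $q_n\to q$ in $H^s$. By Lemma \ref{pert}, along a subsequence the $L_{q_n}$ have sets of eigenvalues $\Lambda^{(n)}\to\Lambda$, whose normalized eigenfunctions converge in $L^2$ to eigenfunctions $\psi_j$ of $L_q$. The corresponding matrices $K_n$ converge to $K$ locally uniformly in $\Sigma$. So $\tilde q_n\to\tilde q$ in distributions.

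Let $Q_n\in S(\Lambda^{(n)})$ have the same parameters $x_j$ as $Q$. Then $Q_n\to Q$ in distributions. By the first case,
\[
\alpha_\kappa(\tilde q_n)+\alpha_\kappa(Q_n)\le\alpha_\kappa(q_n)\to\alpha_\kappa(q).
\]
Thus $\{\tilde q_n\}$ and $\{Q_n\}$ are bounded in $X$, and \eqref{key} follows from weak lower semicontinuity.
\end{proof}

The last result of this section is the uniqueness theorem.

\begin{thm}\label{unique}
In case (E), suppose the $\psi_j$ are normalized and $q+V[K]=0$. Then $q\in S(\Lambda)$.
\end{thm}

\begin{proof}
We first show that $K_\pm$ are invertible. Since $2\vartheta'=-q\in H^s$ and $s>-\frac12$, the boundary value $\vartheta$ of $\arg\det K$ is locally H\"older continuous. By Privalov's theorem, the conjugate harmonic function $\log|\det K|$ is locally bounded up to the line $y=\frac12$. As $K$ is continuous on $\overline\Sigma$, the determinant of $K_+=K_-^\dagger$ never vanishes.

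Part 2 of Lemma \ref{darb} therefore applies with $C=0$. The components of $\phi(z)=K(z-\frac i2)^{-1}\psi(z)$ satisfy
\begin{equation}\label{free}
-i\phi_j'+\phi_j^\sharp=(1+\lambda_j)\phi_j ,
\end{equation}
and \eqref{sector} gives $|\phi(z)|\lesssim(1+e^{-2\pi x})\,y^{-2}(1-y)^{-2}$ for $0<y<1$.

We claim that $\phi_j$ is a multiple of $e^{i\zeta_jz}$. Let $f$ be the convolution of $\phi_j$ in $x$ with a test function. Every derivative of $f$ obeys the same type of bound as $\phi$. Integrating three times in $y$ from $y=\frac12$, and using $\partial_yf=if'$, removes the singular factors. So $f$ is smooth on the closed strip, each of its derivatives is $O(1+e^{-2\pi x})$, and it solves \eqref{free}.

Put $f_1=\chi f$ and $f_2=(1-\chi)f$. Applying the operator $-i\partial_x+(\cdot)^\sharp-1-\lambda_j$ to $f_1$ and $f_2$ gives $g$ and $-g$ respectively, where
\[
g(x)=-i\chi'(x)f(x)+\big(\chi(x+i)-\chi(x)\big)f(x+i).
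\]
All derivatives of $g$ have Gaussian decay, so $\hat g$ is entire and decreases rapidly in horizontal strips. The transform $\hat f_1$ is defined for $\im\xi<0$, and $\hat f_2$ is defined for $\im\xi>2\pi$. In these regions $(a-\lambda_j)\hat f_1=\hat g$ and $(a-\lambda_j)\hat f_2=-\hat g$.

Choose $\epsilon>0$ so small that $\zeta_j$ is the only root of $a=\lambda_j$ with $-\epsilon\le\im\xi\le2\pi+\epsilon$. Then
\[
f(x)=\frac1{\sqrt{2\pi}}\Big(\int_{\im\xi=-\epsilon}-\int_{\im\xi=2\pi+\epsilon}\Big)\frac{e^{i\xi x}\hat g(\xi)}{a(\xi)-\lambda_j}\,d\xi ,
\]
which is a multiple of $e^{i\zeta_jx}$ by the residue theorem. Letting the test function tend to a point mass, we conclude that $\phi_j(z)=\ell_je^{i\zeta_jz}$ for some constant $\ell_j$.

By \eqref{ode}, on the real line the matrix $Y=K^{-1}$ satisfies
\[
Y'=i[\Lambda,Y]-\phi(x+\tfrac i2)\phi(x+\tfrac i2)^\dagger .
\]
The $\psi_j$ are orthonormal, so $Y\to1$ as $x\to+\infty$. The only solution with this limit is
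\[
Y_{jk}(z)=\delta_{jk}+\ell_j\bar\ell_k\,\Gamma_{jk}\,e^{i(\zeta_j-\bar\zeta_k)z}.
\]
No $\ell_j$ is zero, since otherwise $K_{jj}\equiv1$, whereas $K\to0$ as $x\to-\infty$. By \eqref{cauchy},
\[
\det Y=\sum_I\omega_I\prod_{j\in I}e^{-2\beta_j(z-\tilde x_j)}
\]
for some real numbers $\tilde x_j$.

Divide this sum by its term with $I=\{1,\dots,N\}$, and replace $I$ by its complement. The result is a function $\tau$ of the form \eqref{tau}, with
\[
e^{-2\beta_jx_j}=e^{-2\beta_j\tilde x_j}\prod_{k\ne j}\omega_{jk}^{-1}.
\]
The division changes the logarithmic derivative by a real constant. Hence $q=-V[K]=2\im(\tau'/\tau)(\cdot+\frac i2)$, which belongs to $S(\Lambda)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

{\bf Proof of parts 1 and 2.} By part 2 of Lemma \ref{sol}, Proposition \ref{ineq} applies to every $q\in S(\Lambda)$. It shows that $\alpha_\kappa(q)\ge\alpha_\kappa(Q)$ for all $q,Q\in S(\Lambda)$. So $\alpha_\kappa$ is constant on $S(\Lambda)$, for each $\kappa>0$.

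By part 3 of Lemma \ref{sol}, there are elements of $S(\Lambda)$ that approach sums of separated translates of the $Q_{\lambda_j}$. Part 2 of Lemma \ref{super} then shows that the constant is $J_\kappa(\Lambda)$, whenever the latter is finite. This is so for all large $\kappa$.

Suppose that for some $Q\in S(\Lambda)$ the operator $L_Q$ had a negative eigenvalue $\mu\notin\Lambda$. For large $\kappa$, Proposition \ref{ineq} applied to $\Lambda\cup\{\mu\}$ would give
\[
J_\kappa(\Lambda)=\alpha_\kappa(Q)\ge J_\kappa(\Lambda)+\alpha_\kappa(Q_\mu),
\]
which is impossible. So the set of negative eigenvalues is $\Lambda$. In particular $\alpha_\kappa(Q_\lambda)<\infty$ for $\kappa>|\lambda|$. This proves part 1.

For $q$ as in part 2, inequality \eqref{key} now reads $\alpha_\kappa(q)\ge\alpha_\kappa(\tilde q)+J_\kappa(\Lambda)$. This gives the lower bound. If $\alpha_\kappa(q)=J_\kappa(\Lambda)$, then $\tilde q=0$, and $q\in S(\Lambda)$ by Theorem \ref{unique}.

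\medskip\noindent{\bf Proof of part 3.} A subsequence of a minimizing sequence is again minimizing, so it suffices to prove convergence along a subsequence. Let $\Lambda_i$, $y^i_n$ and $g_i$ be given by Lemma \ref{decomp}. By part 2 of the theorem and part 1 of Lemma \ref{super},
\[
J_\kappa(\Lambda)=\sum_iJ_\kappa(\Lambda_i)\le\sum_i\alpha_\kappa(g_i)\le\lim_{n\to\infty}\alpha_\kappa(q_n)=J_\kappa(\Lambda).
\]
Equality holds throughout. Each $g_i$ is therefore a minimizer for $J_\kappa(\Lambda_i)$, and so belongs to $S(\Lambda_i)$.

By part 2 of Lemma \ref{super}, $q_n-\sum_ig_i(\cdot-y_n^i)\to0$ in $X$. Part 3 of Lemma \ref{sol} then provides $Q_n\in S(\Lambda)$ with $q_n-Q_n\to0$ in $X$, and hence in $H^{-1/2}$. Since $S(\Lambda)$ is bounded in every Sobolev space, interpolation gives convergence in $H^r$ for $r<s$. If $\{q_n\}$ is bounded and equicontinuous in $H^r$, then so is $\{q_n-Q_n\}$, and it converges to zero in $H^r$. \qed

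\medskip\noindent{\bf Proof of Corollary \ref{mass}.} The substitution $\eta=\kappa t$ shows that $2\pi\kappa F_\kappa(\xi)\to1$ for each $\xi$ as $\kappa\to\infty$. Also $F_\kappa(\xi)\le F_\kappa(0)$. Since $\Phi(t)\sim\frac12t^2$ near $0$, it follows that $4\pi\kappa\,\alpha_\kappa(p)\to\|p\|_{L^2}^2$ for every $p\in L^2$. Part 1 of the theorem then gives $\|Q\|_{L^2}^2=2\sum_j\beta_jc_j$ for $Q\in S(\Lambda)$.

By \eqref{key}, $\alpha_\kappa(\tilde q)\to0$, so $\alpha_\kappa(\tilde q)=(\frac12+o(1))\|A_\kappa(\tilde q)\|^2_{\HS}$. Multiplying \eqref{key} by $4\pi\kappa$ and using Fatou's lemma, we obtain
\[
\|q\|_{L^2}^2\ge\|\tilde q\|_{L^2}^2+2\sum_j\beta_jc_j .
\]
Theorem \ref{unique} settles the case of equality. \qed

\medskip

Two more lemmas are needed for stability at positive regularity. The first uses the method of \cite{BKV,HKV}.

\begin{lem}\label{equi}
Part 3 of Proposition \ref{known} also holds for $0<s<\frac12$.
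\end{lem}

\begin{proof}
The orbits are bounded in $L^2$, so $\|A_\kappa(u)\|\le\frac12$ on them for all $\kappa\ge\kappa_1$, for some $\kappa_1\ge1$. Fix $p$ with $2+2s<p<\min(3,2+4s)$, and put $\theta=(p-2)/(2s)<2$. The Kato--Seiler--Simon and Gagliardo--Nirenberg inequalities give
\[
\big|\alpha_\kappa(u)-\tfrac12\|A_\kappa(u)\|_{\HS}^2\big|\lesssim\tr|A_\kappa(u)|^p\lesssim\kappa^{1-p}\|u\|_{L^p}^p\lesssim\kappa^{1-p}\|u\|_{H^s}^\theta .
\]
Since $F_\kappa(0)\simeq1/\kappa$, for $\kappa_0\ge\kappa_1$ we obtain
\[
\int_{\kappa_0}^\infty\kappa^{2s-1}\Big(\|u\|_{L^2}^2-\frac{2\alpha_\kappa(u)}{F_\kappa(0)}\Big)d\kappa=\int w|\hat u|^2\,d\xi+O\big(\kappa_0^{2s+2-p}\|u\|^\theta_{H^s}\big),
\]
where
\[
w(\xi)=\int_{\kappa_0}^\infty\kappa^{2s-1}\Big(1-\frac{F_\kappa(\xi)}{F_\kappa(0)}\Big)d\kappa .
\]
The left side is conserved by the flow.

The function $\rho=1/(a+\kappa)$ has maximum $1/\kappa$ and total variation $2/\kappa$, and
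\[
F_\kappa(0)-F_\kappa(\xi)=\frac1{4\pi}\int|\rho(\eta+\xi)-\rho(\eta)|^2d\eta .
\]
Hence $0\le1-F_\kappa(\xi)/F_\kappa(0)\lesssim\min(1,|\xi|/\kappa)$. By part 1 of Proposition \ref{known}, the same quantity is at least $\frac12$ when $|\xi|\ge C_0\kappa$, for a suitable constant $C_0$. Therefore
\[
w(\xi)\lesssim|\xi|^{2s}\min\big(1,(|\xi|/\kappa_0)^{1-2s}\big),\qquad w(\xi)\gtrsim|\xi|^{2s}\quad\text{for }|\xi|\ge2C_0\kappa_0 .
\]
Taking $\kappa_0=\kappa_1$ gives $\|u(t)\|_{H^s}^2\lesssim1+\|u(t)\|_{H^s}^\theta$, so the orbits are bounded in $H^s$. As $\kappa_0\to\infty$, both the error term and $\int w|\hat u(0)|^2$ tend to zero uniformly. This gives equicontinuity.
\end{proof}

\begin{lem}\label{energy}
The energy $E$ is constant on $S(\Lambda)$.
\end{lem}

\begin{proof}
Fix $K$ as in case (F). As $C$ ranges over the positive diagonal matrices, $Q=V[C+K]$ ranges over $S(\Lambda)$. By \eqref{new},
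\[
\frac{\partial Q}{\partial C_{jj}}=2\big(\im(W_+^{-1})_{jj}\big)'=-(|\phi_j|^2)',
\]
where $\phi_j$ is an eigenfunction of $L_Q$ with eigenvalue $\lambda_j$. Let $u$ solve \eqref{ILW} with $u(0)=Q$. Then
\[
\frac{\partial E(Q)}{\partial C_{jj}}=\int(\cM Q-Q^2)'\,|\phi_j|^2\,dx=\int u_t(0)\,|\phi_j|^2\,dx .
\]
The negative spectrum of $L_{u(t)}$ is $\Lambda$ for all $t$. So the Riesz projection $\Pi(t)$ at $\lambda_j$ is differentiable in $t$ and satisfies $(L_{u(t)}-\lambda_j)\Pi(t)=0$. Differentiating and multiplying on the left by $\Pi$ gives $\Pi u_t\Pi=0$. The last integral therefore vanishes.
\end{proof}

\noindent{\bf Proof of Corollary \ref{stab}.} Write $S=S(\Lambda)$. We first treat $u_0\in H^\infty$. If the statement fails for such data, there are smooth solutions $u_n$, times $t_n$, profiles $Q^0_n\in S$ and $\epsilon>0$ with
\begin{equation}\label{contra}
\|u_n(0)-Q^0_n\|_{H^s}\to0,\qquad d_s(u_n(t_n),S)\ge\epsilon .
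\end{equation}

Suppose $s<\frac12$, and put $s_0=\min(s,0)$. The data $u_n(0)$ are bounded and equicontinuous in $H^s$. By Proposition \ref{known} and Lemma \ref{equi}, so are the functions $u_n(t_n)$.

Fix $\kappa>\max_j|\lambda_j|$ so large that $\|A_\kappa(q)\|\le\frac12$ for all $q\in S$ and all $q=u_n(0)$. By \eqref{lip}, Lemma \ref{pert} and part 1 of Theorem \ref{main}, $\{u_n(0)\}$ is a minimizing sequence for $J_\kappa(\Lambda)$ in $H^{s_0}$. The negative eigenvalues and $\alpha_\kappa$ are conserved, so $\{u_n(t_n)\}$ is a minimizing sequence too. Part 3 of Theorem \ref{main} gives $d_s(u_n(t_n),S)\to0$, contradicting \eqref{contra}.

Now suppose $s=\frac12$. By the case $s=0$ we can write $u_n(t_n)=Q_n+r_n$, with $Q_n\in S$ and $\|r_n\|_{L^2}\to0$. By Lemma \ref{energy} and conservation of energy,
\[
E(Q_n+r_n)-E(Q_n)=E(u_n(0))-E(Q^0_n)\to0 .
\]
Using $\|r\|_{L^3}^3\lesssim\|r\|_{L^2}^2\|r\|_{H^{1/2}}$ and the boundedness of $S$ in $H^1$, we see that the left side equals
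\[
\frac12\int r_n\cM r_n\,dx+o(1)\big(1+\|r_n\|_{H^{1/2}}\big).
\]
The symbol of $\cM+1$ is comparable to $1+|\xi|$. Hence $\|r_n\|_{H^{1/2}}\to0$, again contradicting \eqref{contra}.

Finally, let $u_0\in L^2\cap H^s$ with $d_s(u_0,S)<\delta$, and approximate $u_0$ in $L^2\cap H^s$ by smooth data. For each $t$, the corresponding solutions $u_n(t)$ converge to $u(t)$ in $L^2$, and $d_s(u_n(t),S)\le\epsilon$ for large $n$. If $s\le0$, the conclusion follows at once.

If $s>0$, then $u(t)\in H^s$ by Fatou's lemma. The part of $u_n(t)$ with $|\xi|\le\rho$ converges in $H^s$. The parts of $u(t)$ and of the elements of $S$ with $|\xi|>\rho$ are uniformly small in $H^s$ when $\rho$ is large. Letting $n\to\infty$ and then $\rho\to\infty$ gives $d_s(u(t),S)\le\epsilon$. \qed

\begin{thebibliography}{CFLOP}

\bibitem{ABFS} L. Abdelouhab, J. L. Bona, M. Felland and J.-C. Saut, Nonlocal models for nonlinear, dispersive waves, {\it Phys. D} {\bf 40} (1989), 360--392.

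\bibitem{AB} J. P. Albert and J. L. Bona, Total positivity and the stability of internal waves in stratified fluids of finite depth, {\it IMA J. Appl. Math.} {\bf 46} (1991), 1--19.

\bibitem{AN} J. P. Albert and N. V. Nguyen, A variational characterization of 2-soliton profiles for the KdV equation, arXiv preprint, January 2021.

\bibitem{AT} J. P. Albert and J. F. Toland, On the exact solutions of the intermediate long-wave equation, {\it Differential Integral Equations} {\bf 7} (1994), 601--612.

\bibitem{BKV} R. Badreddine, R. Killip and M. Vi\c san, Orbital stability of Benjamin--Ono multisolitons, arXiv:2509.14153.

\bibitem{CFLOP} A. Chapouto, J. Forlano, G. Li, T. Oh and D. Pilod, Intermediate long wave equation in negative Sobolev spaces, {\it Proc. Amer. Math. Soc. Ser. B} {\bf 11} (2024).

\bibitem{CLOP} A. Chapouto, G. Li, T. Oh and D. Pilod, Deep-water limit of the intermediate long wave equation in $L^2$, {\it Math. Res. Lett.} {\bf 31} (2024).

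\bibitem{CL} H. H. Chen and Y. C. Lee, Internal-wave solitons of fluids with finite depth, {\it Phys. Rev. Lett.} {\bf 43} (1979), 264--266.

\bibitem{GT} F. Gesztesy and G. Teschl, On the double commutation method, {\it Proc. Amer. Math. Soc.} {\bf 124} (1996), 1831--1840.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Vi\c san, A priori bounds and equicontinuity of orbits for the intermediate long wave equation, arXiv:2506.23868.

\bibitem{IS} M. Ifrim and J.-C. Saut, The lifespan of small data solutions for intermediate long wave equation (ILW), arXiv preprint, 2023.

\bibitem{J} R. I. Joseph, Solitary waves in a finite depth fluid, {\it J. Phys. A} {\bf 10} (1977), L225--L227.

\bibitem{JE} R. I. Joseph and R. Egri, Multi-soliton solutions in a finite depth fluid, {\it J. Phys. A} {\bf 11} (1978), L97--L102.

\bibitem{KV} R. Killip and M. Vi\c san, Orbital stability of KdV multisolitons in $H^{-1}$, {\it Comm. Math. Phys.} {\bf 389} (2022), 1445--1473.

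\bibitem{KVW} R. Killip, M. Vi\c san and Y. Wu, A Jost--Pais theorem for the intermediate long wave equation, arXiv:2610.24966.

\bibitem{La} T. Laurens, Multisolitons are the unique constrained minimizers of the KdV conserved quantities, arXiv:2206.09050.

\bibitem{LT} Z. Lu and S.-F. Tian, Stability of $n$-soliton solutions for the intermediate long wave equation, arXiv:2512.08562.

\bibitem{MS} J. Maddocks and R. Sachs, On the stability of KdV multi-solitons, {\it Comm. Pure Appl. Math.} {\bf 46} (1993), 867--901.

\bibitem{Ma} Y. Matsuno, Exact multi-soliton solution for nonlinear waves in a stratified fluid of finite depth, {\it Phys. Lett. A} {\bf 74} (1979), 233--235.

\bibitem{MaS} V. B. Matveev and M. A. Salle, {\it Darboux Transformations and Solitons}, Springer, 1991.

\bibitem{PW} P. Perry and Y. Wu, The direct scattering transform for the intermediate long wave equation, arXiv:2609.32598.

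\bibitem{S} B. Simon, {\it Trace Ideals and Their Applications}, 2nd edition, Amer. Math. Soc., 2005.

\end{thebibliography}
\end{document}
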